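\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\subsec}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\MI}{{\sf MI}}
\newcommand{\out}{{\rm out}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\cat}{{}^\frown}
\newcommand{\re}{{\upharpoonright}}

\begin{document}

\begin{center}
{\large\bf A consistent form of Menger's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Menger conjectured that his covering property characterizes
$\sigma$-compactness. Hurewicz proved this for continuous images of Polish
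spaces, and Fremlin and Miller refuted it in general. We show that the
conjecture is consistent with ZFC for all continuous images of completely
Baire separable metrizable spaces, with no assumption of definability. In our
model every counterexample to the conjecture contains a closed copy of the
rationals, and a Menger set of reals with Menger complement is
$\sigma$-compact. These statements are independent of ZFC. They follow from a
single interpolation principle: between a completely Baire set and any Menger
set containing it there is a set which is both $F_\sigma$ and $G_\delta$.
\footnote{AMS Classification: 03E35, 03E17, 54D20, 54E52.
Key words: Menger property, Hurewicz property, completely Baire space,
$\sigma$-compact space, P-filter, $\omega^\omega$-bounding forcing.}
\end{abstract}

\subsec{Introduction}

The Menger and Hurewicz properties were introduced as attempts to describe
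$\sigma$-compactness by means of open covers. In this paper all spaces are
separable and metrizable. A space $Y$ is
\begin{enumerate}
\item {\em Menger}, or ${\sf S}_{fin}({\cal O},{\cal O})$, if for every
sequence $({\cal U}_n:n\in\omega)$ of open covers of $Y$ there are finite
${\cal V}_n\subseteq{\cal U}_n$ such that each point of $Y$ is in
$\bigcup{\cal V}_n$ for some $n$;
\item {\em Hurewicz}, or ${\sf U}_{fin}(\Gamma,\Gamma)$, if the same holds
with ``for all but finitely many $n$'' in place of ``for some $n$'';
\item {\em completely Baire} if every closed subspace of $Y$ satisfies the
Baire category theorem.
\end{enumerate}
By a theorem of Hurewicz \cite{Hu28}, a space is completely Baire if and only
if it contains no closed copy of the rationals, that is, each of its nonempty
countable closed subspaces has an isolated point.

Menger \cite{Me} conjectured that Menger spaces are $\sigma$-compact, and
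Hurewicz \cite{Hu25} confirmed this for analytic spaces. Fremlin and Miller
\cite{FM} gave a counterexample in ZFC. Just, Miller, Scheepers and Szeptycki
\cite{JMSS} gave one which is even Hurewicz; see also \cite{BT}. Hurewicz's
theorem has since been extended, under additional axioms, to larger classes
of definable sets; see \cite{TT,TZ}. For arbitrary sets, Haberl, Szewczak and
Zdomskyy \cite{HSZ} showed that in the Sacks model every Menger set of size
continuum contains a perfect set.

We show that, consistently, definability can be replaced in Hurewicz's theorem
by a purely topological hypothesis. Consider the following principle of
{\em Menger interpolation}.
\begin{quote}
$\MI$: Suppose that $Z\subseteq Y\subseteq K$, where $Z$ is completely Baire,
$Y$ is Menger and $K$ is compact. Then there is a set $F$, both $F_\sigma$
and $G_\delta$ in $K$, such that $Z\subseteq F\subseteq Y$.
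\end{quote}

\noindent{\bf Main Theorem.} {\em If ZFC is consistent, then so is
ZFC $+$ $\MI$.}

\medskip
Among the consequences of $\MI$ are the following.
\begin{itemize}
\item A space is $\sigma$-compact if and only if it is Menger and is a
continuous image of a completely Baire space.
\item A Menger space with no closed copy of the rationals is
$\sigma$-compact and completely metrizable.
\item If the real line is partitioned into countably many Menger sets, then
all of them are $\sigma$-compact.
\end{itemize}
Each of these fails if ${\mathfrak d}={\mathfrak c}$, so each is independent
of ZFC. Here $\mathfrak c$ is the cardinality of the continuum, and
$\mathfrak b$ and $\mathfrak d$ denote the least sizes of an unbounded and of
a dominating family in $\omega^\omega$.

Some special cases are theorems of ZFC. If $Z$ is analytic, then an
$F_\sigma$ set between $Z$ and $Y$ is provided by the separation theorem of
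Kechris, Louveau and Woodin \cite{KLW}. If $Y$ is Hurewicz, then the
conclusion of $\MI$ follows from Theorem 5.7 of \cite{JMSS}. In the other
direction, ``completely Baire'' cannot be weakened to ``Baire''. Bella,
Tokg\"oz and Zdomskyy \cite[Proposition 6.5]{BTZ} have a ZFC example of a
Menger, Baire, nowhere locally compact subgroup of $2^\omega$, and such a
space is not $\sigma$-compact.

The main ingredient of the proof is a forcing whose conditions are
nondeterministic strategies in a game on bits. It adds compact sets which
remain covered by the old compact subsets of a given set $X$ in every later
$\omega^\omega$-bounding extension. Nevertheless, they approach a set $Z$
disjoint from $X$ as closely as we wish. Two features of the argument have
classical models. The use of generic branches in a fusion comes from Miller's
forcing for destroying a partition into closed sets \cite{Mi}. The
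arrangement of the iteration is that of Shelah's model without P-points
\cite[Chapter VI]{Sh}.

In section \ref{reduction} we reduce $\MI$ to a statement about pairs of
dense subsets of the Cantor set. In section \ref{forcing} we define the
forcing and prove that it is proper and $\omega^\omega$-bounding. Section
\ref{model} contains the proof of the Main Theorem, and section \ref{conseq}
derives the consequences of $\MI$. In section \ref{examples} we see that
$\MI$ fails if ${\mathfrak d}={\mathfrak c}$, if
${\mathfrak b}<{\mathfrak d}$, and in the random real model.

\section{Completely Baire sets}\label{reduction}

We use the following standard facts freely. The Menger property is preserved
by closed subspaces, continuous images, countable unions, and products with
compact spaces. Hence it is preserved by preimages under continuous maps
between compact spaces. A union of fewer than $\mathfrak d$ compact sets is
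Menger. For $u\in 2^{<\omega}$ we write
$[u]=\{y\in2^\omega:u\subseteq y\}$.

The first lemma is known; for part 1 see \cite{TZ}.

\begin{lemma}\label{basic}
Let $K$ and $K'$ be compact spaces.
\begin{enumerate}
\item If $Y\subseteq K$ is Menger, then $K\setminus Y$ is completely Baire.
\item If $\pi:K'\to K$ is continuous and $Z\subseteq K$ is completely Baire,
then $\pi^{-1}[Z]$ is completely Baire.
\end{enumerate}
\end{lemma}
\pf
1. Suppose that $C$ is a closed copy of the rationals in $K\setminus Y$. Then
$\overline C\setminus C$ is closed in $Y$. It is Polish and Menger, hence
$\sigma$-compact. Its compact subsets are nowhere dense in $\overline C$, and
so are the points of $C$. This contradicts the Baire category theorem in
$\overline C$.

2. Let $C$ be nonempty, countable and closed in $\pi^{-1}[Z]$. Then
$\pi[C]=\pi[\overline C]\cap Z$ is closed in $Z$, so it has an isolated point
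$z$. The set $C\cap\pi^{-1}(z)$ is countable, compact and open in $C$.
Therefore $C$ has an isolated point.
\qed

The forcing arguments use complete Baireness only through the next lemma.

\begin{lemma}\label{tree}
Let $H$ be a completely Baire subset of a compact space. Suppose that for
each $a\in\omega^{<\omega}$ we have a closed set $F_a$ and a point
$x_a\in F_a\cap H$ such that
\begin{enumerate}
\item $F_{a\cat i}\subseteq F_a$ and $x_{a\cat i}\ne x_a$ for all $i$, and
\item each neighborhood of $x_a$ contains $F_{a\cat i}$ for all but finitely
many $i$.
\end{enumerate}
Then $H\cap\bigcap_nF_{b\re n}\ne\emptyset$ for some $b\in\omega^\omega$.
\end{lemma}
\pf
Put $C_a=\{x_c:c\supseteq a\}\subseteq F_a$. The set $C_\emptyset$ is
countable and has no isolated points, so it is not closed in $H$. Choose
$x\in(H\cap\overline{C_\emptyset})\setminus C_\emptyset$. Suppose
$x\in\overline{C_a}$. Since $x\ne x_a$, some neighborhood of $x$ meets only
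finitely many of the sets $F_{a\cat i}$, and so
$x\in\overline{C_{a\cat i}}$ for some $i$. This defines $b$ by recursion.
\qed

Call $(X,Z)$ a {\em bad pair} if $X$ and $Z$ are disjoint dense subsets of
$2^\omega$, the set $2^\omega\setminus X$ is Menger, and $Z$ is completely
Baire.

\begin{theorem}\label{equiv}
$\MI$ holds if and only if there is no bad pair.
\end{theorem}
\pf
Suppose that $(X,Z)$ is bad and $Z\subseteq F\subseteq2^\omega\setminus X$.
Then $F$ and its complement are both dense, so they are not both $G_\delta$.
Hence $\MI$ fails.

Now assume that there is no bad pair, and let $Z\subseteq Y\subseteq K$ be as
in $\MI$. Call an open set $U\subseteq K$ {\em tame} if there is a set $F$,
both $F_\sigma$ and $G_\delta$, with $Z\cap U\subseteq F\subseteq Y$. Let $W$
be the union of all tame sets. Write $W=\bigcup_nU_n$, where $F_n$ witnesses
that $U_n$ is tame, and put $R_n=U_n\setminus\bigcup_{m<n}U_m$. The set
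$F=\bigcup_n(F_n\cap R_n)$ is $F_\sigma$, and so is its complement
$(K\setminus W)\cup\bigcup_n(R_n\setminus F_n)$. Thus $F$ witnesses that $W$
is tame. It suffices to show that $P=K\setminus W$ is empty.

Suppose not, and let $U$ be an open set which meets $P$. If
$U\cap P\cap Z=\emptyset$, then $F$ shows that $U$ is tame. If
$U\cap P\subseteq Y$, then $F\cup(U\cap P)$ shows that $U$ is tame. Both are
impossible, so $P\cap Z$ and $P\setminus Y$ are dense in $P$.

Take a continuous map of $2^\omega$ onto $P$, and let $\pi:P'\to P$ be its
restriction to a minimal closed set which is mapped onto $P$. By minimality,
preimages of dense sets are dense in $P'$. So $P'$ has two disjoint dense
subsets, and is therefore homeomorphic to $2^\omega$. By Lemma \ref{basic},
the sets $\pi^{-1}[P\setminus Y]$ and $\pi^{-1}[P\cap Z]$ form a bad pair, a
contradiction.
\qed

\noindent{\bf Remark.} The same proof gives $\MI$ in ZFC when $Y$ is
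Hurewicz. Indeed, by \cite[Theorem 5.7]{JMSS} a Hurewicz subset of $2^\omega$
with dense complement lies in an $F_\sigma$ set with dense complement. It is
therefore meager, and contains no dense Baire subspace of $2^\omega$.

\section{The forcing}\label{forcing}

Throughout this section $(X,Z)$ is a fixed bad pair.

\subsec{Trees and strategies}

A {\em position} is a pair $p=(s,u)$ of finite binary sequences with
$|s|\le|u|$. Its {\em height} is $\hgt(p)=|u|$, and its {\em successors} are
the four positions $(s\cat i,u\cat j)$. Think of $i$ as a move and of $j$ as
a reply. The positions form a forest whose {\em roots} are the positions
$(\emptyset,u)$, one for each $u\in2^{<\omega}$. There are only finitely many
positions of each height.

A {\em tree at $p$} is a subtree $T$ of this forest with least element $p$,
such that for each $(s,u)\in T$ and each $i<2$ there is a $j<2$ with
$(s\cat i,u\cat j)\in T$. If $j$ is always unique, then $T$ is a
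{\em strategy at $p$}. For $q\in T$, let $T_q$ be the tree at $q$ consisting
of $q$ and the positions of $T$ above it.

An infinite branch through $T$ determines a pair
$(t,y)\in2^\omega\times2^\omega$. We call this pair a {\em play} of $T$, and
$y$ its {\em outcome}. The set $\out(T)$ of all outcomes is compact. A
strategy $\sigma$ is {\em good} if $\out(\sigma)\subseteq X$.

Let $\Q_p$ be the set of trees $T$ at $p$ such that for every $q\in T$
\begin{itemize}
\item[(X)] $T_q$ contains a good strategy at $q$, and
\item[(Z)] $T_q$ has an outcome in $Z$.
\end{itemize}
Order $\Q_p$ by inclusion, smaller trees being stronger. The full tree at $p$
belongs to $\Q_p$: since $X$ is dense, the replies may simply follow a fixed
point of $X$, and (Z) holds because $Z$ is dense. Our forcing is the full
support product
\[\Q(X,Z)=\Q=\prod_{u\in2^{<\omega}}\Q_{(\emptyset,u)}.\]
We identify a condition $T\in\Q$ with the union of its trees, and abbreviate
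$T_{(\emptyset,u)}$ to $T_u$.

\begin{lemma}\label{glue}
Let $T$ be a tree at $p$ and let $h\ge\hgt(p)$. Then $T\in\Q_p$ if and only
if $T_q\in\Q_q$ for every $q\in T$ of height $h$.
\end{lemma}
\pf
Only (X) and (Z) at positions of height less than $h$ need an argument. For
(X), follow any strategy inside $T$ up to height $h$, and continue with good
strategies. For (Z), go to any later position of height $h$.
\qed

If $\sigma$ is a strategy at $p$, then $\sigma\re h$ denotes the set of its
positions of height at most $h$. Such a set $\rho$ is a {\em finite strategy
of height $h$}. If $\rho\subseteq T\in\Q_p$, put
\[T[\rho]=\rho\cup\bigcup\{T_q:q\in\rho,\ \hgt(q)=h\}.\]
By Lemma \ref{glue}, $T[\rho]\in\Q_p$. Every tree at $p$ which is contained
in $T[\rho]$ contains $\rho$. Each $q\in T$ belongs to some finite strategy
$\rho\subseteq T$. Passing to $T[\rho]$ for such a $\rho$ will be called
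{\em fixing $q$}.

\subsec{Generic strategies}

Let $M$ be a countable elementary submodel of a large $H(\theta)$ with
$X,Z\in M$. A finite family of filters $G_p\subseteq\Q_p\cap M$, $p\in A$, is
{\em mutually generic} if $\prod_{p\in A}G_p$ meets every dense subset of
$\prod_{p\in A}\Q_p$ which belongs to $M$.

Let $G\subseteq\Q_p\cap M$ be generic. For each $h\ge\hgt(p)$ there is
exactly one finite strategy $\rho$ of height $h$ such that $G$ has an element
of the form $T[\rho]$. Hence $\sigma(G)=\bigcap G$ is a strategy. Below
$T[\rho]$, the map $S\mapsto(S_q:q\in\rho,\ \hgt(q)=h)$ is an isomorphism
onto the product of the posets $\Q_q$ below $T_q$, by Lemma \ref{glue}.
Consequently the filters
\[G|q=\{S_q:S\in G\}\qquad(q\in\sigma(G),\ \hgt(q)=h)\]
are mutually generic, and $\sigma(G|q)=\sigma(G)_q$. For the same reason, if
each member of a mutually generic family is split up in this way, then the
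resulting family is mutually generic.

\begin{lemma}\label{generic}
Let $(G_q:q\in A)$ be a mutually generic family, possibly empty. Let
$p\notin A$ and $T\in\Q_p\cap M$. Then the family can be enlarged to a
mutually generic family by a filter $G\subseteq\Q_p\cap M$ containing $T$.
We may require either one of the following:
\begin{enumerate}
\item $\sigma(G)$ is good;
\item $\sigma(G)$ has an outcome in $Z$.
\end{enumerate}
\end{lemma}
\pf
For each dense $D\subseteq(\prod_{q\in A}\Q_q)\times\Q_p$ in $M$, the set
\[\textstyle\{S\in\Q_p\cap M:(\bar S,S)\in D
\mbox{ for some }\bar S\in\prod_{q\in A}G_q\}\]
is dense in $\Q_p\cap M$. List these sets as $E_0,E_1,\dots$. In each case we
construct conditions $T^a\in\Q_p\cap M$, for $a\in\omega^{<\omega}$, with
$T^\emptyset=T$, $T^{a\cat i}\subseteq T^a$ and $T^{a\cat i}\in E_{|a|}$. For
every $b\in\omega^\omega$, the conditions $T^{b\re n}$ then generate a filter
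$G^b$ which may be added to the family. We choose $b$ by Lemma \ref{tree}.

1. The set $\Sigma$ of all strategies at $p$ is compact in the product
topology. The set of strategies which are not good is the projection of the
closed subset $\{(\sigma,y):y\in\out(\sigma)\}$ of
$\Sigma\times(2^\omega\setminus X)$, so it is Menger. By Lemma \ref{basic},
the set $H$ of good strategies is completely Baire.

Given $T^a$, let $F_a=\{\sigma\in\Sigma:\sigma\subseteq T^a\}$ and choose
$\sigma^a\in F_a\cap H$. For $i\in\omega$ consider the condition
$T^a[\sigma^a\re(\hgt(p)+i)]$, which is in $M$. It has an outcome in $Z$, so
it has a position which is not in $\sigma^a$. Fix such a position, and then
extend to a condition $T^{a\cat i}\in E_{|a|}$. The members of $F_{a\cat i}$
agree with $\sigma^a$ up to height $\hgt(p)+i$, and none of them equals
$\sigma^a$. Lemma \ref{tree} gives $b$ and a good strategy which is contained
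in every $T^{b\re n}$. This strategy is $\sigma(G^b)$.

2. By Lemma \ref{basic}, the set $H=2^\omega\times Z$ is completely Baire.
Along with $T^a$ we choose a position $q^a$ which has been fixed in $T^a$,
beginning with $q^\emptyset=p$. If $q^a=(s,u)$, let $F_a=[s]\times[u]$. By
(Z), choose a play $x_a\in H$ of $T^a$ which passes through $q^a$.

For $i\in\omega$, take the position of height $\hgt(q^a)+i$ on $x_a$. Let
$q^{a\cat i}$ be a successor of it in $T^a$ whose move differs from the move
made in $x_a$. Fix $q^{a\cat i}$, and then extend to
$T^{a\cat i}\in E_{|a|}$. Lemma \ref{tree} gives $b$ and a member of $H$
which passes through all the positions $q^{b\re n}$. These positions belong
to $\sigma(G^b)$ and their heights tend to infinity. So this member of $H$ is
a play of $\sigma(G^b)$.
\qed

\subsec{Fusion}

Recall that a forcing is {\em $\omega^\omega$-bounding} if every function in
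$\omega^\omega$ of the extension is bounded by a function of the ground
model.

\begin{theorem}\label{proper}
$\Q$ is proper and $\omega^\omega$-bounding.
\end{theorem}
\pf
Let $M$ be as above, let $T^0\in\Q\cap M$, and let $D_0,D_1,\dots$ list the
dense open subsets of $\Q$ which belong to $M$. We find a condition
$S\subseteq T^0$ such that, for each $n$, a finite subset of $D_n\cap M$ is
predense below $S$. Such an $S$ is $(M,\Q)$-generic. For each name
$\dot f\in M$ for an element of $\omega^\omega$, it also leaves only finitely
many possibilities for each $\dot f(k)$. Both assertions follow.

A {\em marking} of $T\in\Q\cap M$ at height $h$ assigns to each $q\in T$ of
height $h$ a filter $G_q\subseteq\Q_q\cap M$ containing $T_q$, and a color
$X$ or $Z$. We require that
\begin{itemize}
\item the filters $G_q$ are mutually generic;
\item if $q$ has color $X$, then $\sigma(G_q)$ is good;
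\item if $q$ has color $Z$, then a play of $\sigma(G_q)$ with outcome in $Z$
is designated.
\end{itemize}
We construct conditions $T^0\supseteq T^1\supseteq\cdots$ in $M$, heights
$0=h_0<h_1<\cdots$, and a marking of each $T^n$ at height $h_n$, so that the
following hold.
\begin{itemize}
\item[(a)] $T^{n+1}$ and $T^n$ have the same positions of height at most
$h_n$, and a finite subset of $D_n\cap M$ is predense below $T^{n+1}$.
\item[(b)] Let $q\in T^n$ have height $h_n$. If $q$ has color $X$, then every
$r\in\sigma(G_q)$ of height $h_{n+1}$ is in $T^{n+1}$, with color $X$ and
filter $G_q|r$. If $q$ has color $Z$, then the position $r$ of height
$h_{n+1}$ on its designated play is in $T^{n+1}$, with color $Z$, filter
$G_q|r$, and the same designated play.
\item[(c)] Let $q\in T^n$ have height $h_n$. Then some position of height
$h_{n+1}$ in $T^{n+1}_q$ has color $Z$. Also, $T^{n+1}_q$ contains a strategy
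at $q$ all of whose positions of height $h_{n+1}$ have color $X$.
\end{itemize}
Lemma \ref{generic} provides a marking of $T^0$ at height $0$. Suppose that
$T^n$ has been marked at height $h=h_n$, and let $A$ be the set of its
positions of that height.

\medskip\noindent{\em The choice of $T^{n+1}$.}
A {\em selector} is a set $\rho\subseteq T^n$ consisting of one finite
strategy of height $h$ at each root of height at most $h$. There are finitely
many selectors. Let $\cal R$ be the set of conditions $T\subseteq T^n$ which
agree with $T^n$ up to height $h$. For $T\in{\cal R}$ and a selector $\rho$,
put
\[T[\rho]=\rho\cup\bigcup_{q\in A\cap\rho}T_q\cup\bigcup_{|u|>h}T_u.\]
The conditions $T[\rho]$ are predense below $T$.

Given $T\in{\cal R}$ and $\rho$, extend $T[\rho]$ to some $T'\in D_n$. In
$T$, replace $T_q$ by $T'_q$ for $q\in A\cap\rho$, and replace $T_u$ by
$T'_u$ for $|u|>h$. By Lemma \ref{glue} the result is a condition
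$T''\in{\cal R}$, and $T''[\rho]=T'$. Since $D_n$ is open, we may do this for
all selectors in turn. It follows that
\[\{(T_q:q\in A):T\in{\cal R}\mbox{ and }T[\rho]\in D_n
\mbox{ for every selector }\rho\}\]
is dense in $\prod_{q\in A}\Q_q$ below $(T^n_q:q\in A)$. This set belongs to
$M$. By mutual genericity and elementarity, there is
$T^{n+1}\in{\cal R}\cap M$ such that $T^{n+1}_q\in G_q$ for all $q\in A$ and
$T^{n+1}[\rho]\in D_n$ for all $\rho$. This gives (a), and also
$\sigma(G_q)\subseteq T^{n+1}$ for all $q\in A$.

\medskip\noindent{\em The new marking.}
We choose a position $r_q$ for each $q\in A$. If $q$ has color $X$, take
$r_q\in T^{n+1}_q\setminus\sigma(G_q)$; it exists by (Z). If $q$ has color
$Z$, take a good strategy $\tau^q\subseteq T^{n+1}_q$ at $q$. The designated
play is not a play of $\tau^q$, so we may take $r_q\notin\tau^q$ on the
designated play. Let $h_{n+1}$ exceed the heights of all the $r_q$.

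Now consider the positions of $T^{n+1}$ of height $h_{n+1}$. Those mentioned
in (b) receive the colors, filters and plays prescribed there. These filters
are mutually generic. Next, for each $q\in A$ of color $X$, give color $Z$ to
one position above $r_q$. Give color $X$ to all the remaining positions.
Apply Lemma \ref{generic} finitely many times to supply the missing filters
and plays according to the colors.

For $q$ of color $X$, clause (c) is witnessed by the chosen position above
$r_q$ and by $\sigma(G_q)$. For $q$ of color $Z$, the only newly marked
position of color $Z$ above $q$ lies on the designated play, and it is not in
$\tau^q$. So (c) is witnessed by that position and by $\tau^q$. This
completes the construction.

\medskip
Let $S=\bigcap_nT^n$. By (a), $S$ agrees with $T^n$ up to height $h_n$, so it
consists of a tree at each root. By (b), $S$ contains $\sigma(G_r)$ whenever
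$r$ has color $X$, and it contains the designated play of $r$ whenever $r$
has color $Z$. By (c), both (X) and (Z) hold in $S$ at all positions of
height $h_n$, for every $n$. As in Lemma \ref{glue}, they then hold at all
positions of $S$. Thus $S\in\Q$, and by (a) it is as required.
\qed

\section{The consistency of $\MI$}\label{model}

We first show that $\Q(X,Z)$ destroys the pair $(X,Z)$ in a way which no
later $\omega^\omega$-bounding forcing can repair. If $C\subseteq2^\omega$ is
a compact set in $V$ and $W$ is an extension of $V$, then $C^W$ denotes the
compact set with the same code in $W$.

\begin{theorem}\label{kill}
Let $(X,Z)$ be a bad pair in $V$, and let $G$ be $\Q(X,Z)$-generic over $V$.
Let $W$ be a forcing extension of $V[G]$ in which every function in
$\omega^\omega$ is bounded by one from $V$. Suppose that in $W$ the set
$X^*\subseteq2^\omega$ has Menger complement, and that $C^W\subseteq X^*$ for
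every compact $C\subseteq X$ of $V$. Then $X^*\cap Z\ne\emptyset$.
\end{theorem}
\pf
For each $u\in2^{<\omega}$, the set $\sigma_u=\bigcap_{T\in G}T_u$ is a
strategy at $(\emptyset,u)$. In $W$, let $K_u=\out(\sigma_u)$. This is a
compact subset of $[u]$.

\begin{claim}\label{covered}
$K_u\subseteq X^*$ for every $u$.
\end{claim}
Let $(t,y)\in W$ be a play of $\sigma_u$. There is a closed nowhere dense set
$N$ in $V$ with $t\in N^W$. Indeed, if $t$ is eventually zero, take
$N=\{t\}$. Otherwise there is $f\in V$ such that $t$ takes the value $1$ in
each interval $[n,f(n)]$, and we let $N$ be the set of all sequences with
this property.

Work in $V$. Say that a position $(s,v)$ is {\em over $N$} if
$[s]\cap N\ne\emptyset$. Given $T\in\Q$, choose a good strategy
$\tau\subseteq T_u$ at the root. Let $T'_u$ consist of the positions of
$\tau$ which are over $N$, together with the trees $T_q$ for the minimal
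positions $q\in\tau$ which are not over $N$. This is a tree containing
$\tau$. At a position over $N$, condition (X) is witnessed by $\tau$.
Condition (Z) holds there as well: as $N$ is nowhere dense, suitable moves
lead into one of the trees $T_q$. So $T'_u\in\Q_{(\emptyset,u)}$.

By genericity, there are $T\in G$ and a good strategy $\tau\in V$ such that
every position of $T_u$ over $N$ belongs to $\tau$. Then $(t,y)$ is a play of
$\tau$, and $y\in\out(\tau)^W\subseteq X^*$. This proves Claim
\ref{covered}.

\begin{claim}\label{chain}
For each $g\in\omega^\omega\cap V$ there are $z\in Z$ and initial segments
$\emptyset=v_0\subsetneq v_1\subsetneq\cdots$ of $z$ such that, for all $n$,
\[|v_{n+1}|\ge g(n)\quad\mbox{and}\quad K_{v_n}\cap[v_{n+1}]\ne\emptyset.\]
\end{claim}
Work in $V$, and let $T\in\Q$. Each tree $T_u$ has at least two outcomes in
$Z$. For, given one of them, follow a play with outcome in $X$ until the two
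outcomes differ, and then apply (Z).

We define $u_a\in2^{<\omega}$ and $z_a\in Z\cap\out(T_{u_a})$ for
$a\in\omega^{<\omega}$. Begin with $u_\emptyset=\emptyset$ and any
$z_\emptyset\in Z\cap\out(T_\emptyset)$. Given $u_a$ and $z_a$, put
\[u_{a\cat i}=z_a\re\bigl(|u_a|+g(|a|)+i+1\bigr),\]
and choose $z_{a\cat i}\in Z\cap\out(T_{u_{a\cat i}})$ different from $z_a$.
Lemma \ref{tree}, with $H=Z$ and $F_a=[u_a]$, gives $b\in\omega^\omega$ and
$z\in Z$ such that $z$ extends every $v_n=u_{b\re n}$.

For each $n$, the tree $T_{v_n}$ has a position whose second coordinate is
$v_{n+1}$. Fix such a position in $T_{v_n}$. The $v_n$ are distinct and the
product has full support, so we can do this for all $n$ at once. The
resulting condition forces that, for every $n$, the strategy $\sigma_{v_n}$
contains a position with second coordinate $v_{n+1}$. Such conditions are
dense, and Claim \ref{chain} follows.

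\medskip
Now work in $W$. For a compact set $L\subseteq2^\omega$ let
\[U(L,m)=\{y\in2^\omega:[y\re m]\cap L\ne\emptyset\}.\]
These clopen sets decrease to $L$. Define
\[L_0=K_\emptyset,\qquad
L_{n+1}=L_n\cup\bigcup\{K_u:[u]\cap L_n\ne\emptyset\}.\]
Each $L_n$ is compact, by induction: for every $m$, all but finitely many of
the sets $K_u$ added to $L_n$ lie in $U(L_n,m)$. By Claim \ref{covered},
$L_n\subseteq X^*$.

For each $n$, the complements of the sets $U(L_n,m)$ form an increasing open
cover of the Menger set $2^\omega\setminus X^*$. Hence there is
$g\in\omega^\omega$ with
\[\bigcap_nU(L_n,g(n))\subseteq X^*.\]
This remains true if $g$ is increased, so we may assume that $g\in V$.

Take $z$ and $(v_n:n\in\omega)$ from Claim \ref{chain}. By induction,
$K_{v_n}\subseteq L_n$ and $[v_{n+1}]\cap L_n\ne\emptyset$ for all $n$. Since
$z\re g(n)\subseteq v_{n+1}$, we have $z\in U(L_n,g(n))$ for all $n$.
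Therefore $z\in X^*\cap Z$.
\qed

We need the following standard facts about a countable support iteration
$({\mathbb P}_\alpha:\alpha\le\omega_2)$ of proper forcings; see \cite{Ab},
\cite{BJ} or \cite{Sh}.
\begin{itemize}
\item The iteration is proper. It is $\omega^\omega$-bounding if every
iterand is.
\item At a stage of uncountable cofinality, every real has already appeared
at an earlier stage.
\item Suppose that CH holds and that each iterand has size at most the
continuum of its model. Then ${\mathbb P}_{\omega_2}$ has the
$\omega_2$-chain condition, and each ${\mathbb P}_\alpha$ with
$\alpha<\omega_2$ forces CH and has a dense subset of size at most
$\omega_1$.
\end{itemize}

\begin{theorem}\label{main}
It is consistent, relative to ZFC, that $\MI$ holds,
${\mathfrak d}=\omega_1$ and ${\mathfrak c}=\omega_2$.
\end{theorem}
\pf
Let $E$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Let
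$V$ satisfy GCH and $\diamondsuit(E)$; for instance, take $V=L$. We define a
countable support iteration of length $\omega_2$, and write $V_\delta$ for
the extension at stage $\delta$.

In the usual way, the diamond sequence is read as guessing pairs of names for
subsets of $2^\omega$. If at $\delta\in E$ it gives a pair of
${\mathbb P}_\delta$-names whose interpretation is a bad pair in $V_\delta$,
then we force with the poset $\Q$ of that pair. Otherwise we force trivially.
By Theorem \ref{proper}, the final model $W=V_{\omega_2}$ is an
$\omega^\omega$-bounding extension of $V$. In $W$ we have
${\mathfrak d}=\omega_1$ and ${\mathfrak c}\le\omega_2$.

Suppose that $(X,Z)$ is a bad pair in $W$, and fix names for $X$ and $Z$. Put
$X_\delta=X\cap V_\delta$ and $Z_\delta=Z\cap V_\delta$. The sets
$H(\omega_1)^{V_\delta}$, $\delta<\omega_2$, have size $\omega_1$. They form
an increasing chain which is continuous at the points of $E$ and has union
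$H(\omega_1)^W$. By the chain condition, there is therefore a club in $V$
such that the following hold for each $\delta\in E$ in this club. The
restrictions of the two names to ${\mathbb P}_\delta$ are names for
$X_\delta$ and $Z_\delta$, and
\[(H(\omega_1)^{V_\delta},\in,X_\delta,Z_\delta)\prec
(H(\omega_1)^W,\in,X,Z).\]
Choose such a $\delta$ at which the diamond sequence guesses the
restrictions.

Being a bad pair is a first order property of these structures. Indeed, the
Menger property may be tested on sequences of covers by basic clopen sets,
and complete Baireness may be tested on countable subsets. So
$(X_\delta,Z_\delta)$ is a bad pair in $V_\delta$, and at stage $\delta$ we
forced with $\Q(X_\delta,Z_\delta)$. By elementarity again, $C^W\subseteq X$
for every compact $C\subseteq X_\delta$ of $V_\delta$.

Apply Theorem \ref{kill} with ground model $V_\delta$ and $X^*=X$. It gives
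$X\cap Z_\delta\ne\emptyset$, although $Z_\delta\subseteq Z$. Thus there is
no bad pair in $W$, and $\MI$ holds by Theorem \ref{equiv}. Finally, $\MI$
implies ${\mathfrak d}<{\mathfrak c}$ by Theorem \ref{fail} below.
\qed

\section{Menger's conjecture under $\MI$}\label{conseq}

\begin{theorem}[$\MI$]\label{image}
For a space $Y$ the following are equivalent:
\begin{enumerate}
\item $Y$ is $\sigma$-compact.
\item $Y$ is Menger and is a continuous image of a completely Baire space.
\end{enumerate}
\end{theorem}
\pf
$1\Rightarrow2$: $Y$ is a continuous image of a countable topological sum of
compact spaces.

$2\Rightarrow1$: Let $f$ map a completely Baire space $Z$ continuously onto
$Y$. Let $K$ and $K'$ be metrizable compactifications of $Z$ and $Y$. The
graph of $f$ is homeomorphic to $Z$, and it lies in the Menger subset
$K\times Y$ of $K\times K'$. By $\MI$, the graph is contained in a
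$\sigma$-compact set $F\subseteq K\times Y$. The projection of $F$ to $K'$ is
$Y$.
\qed

\begin{theorem}[$\MI$]\label{dichotomy}
Every Menger space either contains a closed copy of the rationals, or is
$\sigma$-compact and completely metrizable.
\end{theorem}
\pf
If the first alternative fails, apply $\MI$ with $Z=Y$ in a metrizable
compactification.
\qed

\begin{corollary}[$\MI$]\label{partition}
If a $\sigma$-compact space is partitioned into countably many Menger sets,
then each of them is $\sigma$-compact. In particular, a Menger set of reals
with Menger complement is $\sigma$-compact.
\end{corollary}
\pf
It suffices to consider a compact space. Each piece has Menger complement, so
it is completely Baire by Lemma \ref{basic}. Apply Theorem \ref{dichotomy}.
\qed

Menger sets also share with $\sigma$-compact sets a finite form of the Baire
category theorem.

\begin{theorem}[$\MI$]\label{ideal}
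In a compact space, a finite union of Menger sets with empty interior has
empty interior.
\end{theorem}
\pf
It suffices to treat two sets $Y_0$ and $Y_1$. Suppose that
$\overline U\subseteq Y_0\cup Y_1$ for a nonempty open set $U$. Then
$Z=\overline U\setminus Y_0$ is completely Baire, dense in $\overline U$, and
contained in $Y_1$. By $\MI$, countably many compact subsets of $Y_1$ cover
$Z$. Since $Z$ is Baire, one of them contains a nonempty open subset of $Z$,
and hence a nonempty open subset of $U$. So $Y_1$ has nonempty interior.
\qed

Theorem 5.7 of \cite{JMSS} characterizes Hurewicz sets by the interpolation
of $F_\sigma$ sets. Under $\MI$ there is a dual characterization.

\begin{theorem}[$\MI$]
For a subset $Z$ of a compact space $K$ the following are equivalent:
\begin{enumerate}
\item $Z$ is completely Baire.
\item For every Menger set $Y$ with $Z\subseteq Y\subseteq K$, there is a
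$G_\delta$ set $F$ with $Z\subseteq F\subseteq Y$.
\end{enumerate}
\end{theorem}
\pf
$1\Rightarrow2$ is part of $\MI$. Suppose that $C$ is a closed copy of the
rationals in $Z$. Then $Y=(K\setminus\overline C)\cup C$ is $\sigma$-compact
and contains $Z$. A set $F$ as in 2 would make $C=F\cap\overline C$
completely metrizable, which is impossible.
\qed

Our last consequence concerns filters on $\omega$. They are assumed to be
proper and to contain the cofinite sets, and are regarded as subspaces of
$2^\omega$. A {\em P-filter} is one which contains a pseudo-intersection of
each of its countable subfamilies. Marciszewski \cite{Ma} proved that a
filter is completely Baire if and only if it is a non-meager P-filter.
Chodounsk\'y, Repov\v s and Zdomskyy \cite{CRZ} proved that a filter is
Menger if and only if its Mathias forcing adds no dominating real.

\begin{theorem}[$\MI$]\label{filters}
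No Menger filter contains a non-meager P-filter. Equivalently, the Mathias
forcing of every filter which extends a non-meager P-filter adds a dominating
real.
\end{theorem}
\pf
A filter has empty interior, so its $F_\sigma$ subsets are meager. By $\MI$,
every completely Baire subset of a Menger filter is therefore meager.
\qed

\section{Examples}\label{examples}

The examples in this section are assembled from known constructions. They
show that $\MI$ implies ${\mathfrak b}={\mathfrak d}<{\mathfrak c}$, and that
the converse fails. We use Talagrand's criterion (see \cite{BJ}): a filter is
meager if and only if there is a partition of $\omega$ into finite intervals
such that each member of the filter meets all but finitely many of them.

\begin{theorem}\label{fail}
In each of the following situations there is a Menger non-meager P-filter,
and hence $\MI$ fails:
\begin{enumerate}
\item ${\mathfrak d}={\mathfrak c}$;
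\item ${\mathfrak b}<{\mathfrak d}$;
\item the universe is an extension of a model of CH by a measure algebra.
\end{enumerate}
\end{theorem}
\pf
1. Assuming ${\mathfrak d}={\mathfrak c}$, Canjar \cite{Ca} constructed a
P-point whose Mathias forcing adds no dominating real. By \cite{CRZ} it is
Menger, and no ultrafilter is meager.

2. We use a standard construction; compare \cite{JMPS}. Let
$(f_\alpha:\alpha<{\mathfrak b})$ be an unbounded $\le^*$-increasing sequence
of increasing functions. Let $g$ be an increasing function which none of them
dominates. The sets $A_\alpha=\{n:f_\alpha(n)\le g(n)\}$ are infinite and
decrease modulo finite sets, so they generate a P-filter. This filter is a
union of ${\mathfrak b}<{\mathfrak d}$ compact sets, hence Menger.

Suppose that each $A_\alpha$ meets almost all intervals $[k_i,k_{i+1})$. Then
for each $\alpha$ we have $f_\alpha(n)\le g(k_{i+1})$ whenever $i$ is large
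and $n\in[k_{i-1},k_i)$. This contradicts unboundedness, so the filter is not
meager.

3. Let $\cal F$ be a Menger P-point of the ground model. The forcing is ccc
and $\omega^\omega$-bounding, so $\cal F$ generates a non-meager P-filter in
the extension. That filter is a continuous image of ${\cal F}\times2^\omega$.
It remains to see that $\cal F$ is still Menger; compare \cite{ST}.

Let $(\dot U^n_m:m\in\omega)$ name an increasing open cover of $\cal F$, for
each $n$. In the ground model let $O^n_m$ be the union of those $[u]$ for
which the Boolean value of ``$[u]\subseteq\dot U^n_m$'' has measure greater
than $1-2^{-n}$. For each $n$, these sets form an increasing open cover of
$\cal F$. Applying the Menger property to infinitely many disjoint
subsequences of these covers, we get $g$ such that each $x\in{\cal F}$ is in
$O^n_{g(n)}$ for infinitely many $n$. Then each $x\in{\cal F}$ is forced to
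lie in $\bigcup_n\dot U^n_{g(n)}$.
\qed

The filter in part 1 is Menger, completely Baire and not $\sigma$-compact.
Being an ultrafilter, it is homeomorphic to its complement. Thus the
conclusions of Theorems \ref{image} and \ref{dichotomy} and of Corollary
\ref{partition} all fail when ${\mathfrak d}={\mathfrak c}$. Together with
Theorem \ref{main}, this shows that they are independent of ZFC.

Our proof depends on the ground model functions remaining dominating, and it
does not answer the following questions.

\begin{problem}
Is $\MI$ consistent with ${\mathfrak d}>\omega_1$?
\end{problem}

\begin{problem}
Is Theorem \ref{ideal} consistently true for countable unions?
\end{problem}

\end{document}
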